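\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{The precision limit for measuring photon anti-bunching with continuous variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how precisely the coherence of weak light can be measured by homodyne detection. For $N$ samples of mean photon number $n\ll1$, the least worst-case mean square error in $g^{(2)}(0)$ is asymptotically $2/(3Nn^4)$. This limit covers every receiver built from Gaussian optics and homodyne detectors, including those that process the samples jointly and use feedback. It is one sixth of the error of the homodyne Hanbury Brown--Twiss interferometer, and one phase-stepped detector attains it. We find the exact constant for every $g^{(k)}(0)$, and a scheme that improves on the interferometer more than fivefold at every delay. For separated times we find the exact limit of receivers without feedback, and construct a feedback receiver that beats it.
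\end{abstract}

\maketitle

Seventy years after the experiment of Hanbury Brown and Twiss (HBT) \cite{HBT}, Glauber's function $g^{(2)}(\tau)$ \cite{Glauber} remains the standard test of a quantum light source. It can be measured without counting photons, because normally ordered moments are averages of Hermite polynomials of homodyne data \cite{Richter}. Phase-averaged homodyne detectors have long been used in this way \cite{McAlister,Lueders}. Grosse \emph{et al.}\ \cite{Grosse} put a homodyne detector in each arm of an HBT interferometer and found $g^{(2)}(0)=0.11\pm0.18$ for displaced squeezed light. Related methods use microwave amplifiers or conjugate homodyne detection \cite{Linear}. All of these need many samples when the light is weak, so it is natural to ask how far a better receiver could reduce the error.

Earlier work answers this only in part. Homodyne and heterodyne detection have been compared for various moments \cite{Compare}. The Fisher information of any fixed Gaussian measurement near a Gaussian state has recently been resolved into Hermite orders \cite{Grzywa}. Wang and Zhou bounded its scaling for weak thermal light \cite{WangZhou}, and adaptive measurements have been bounded by simulating them with the Wigner function \cite{Wigner}. These results do not give the optimal error in $g^{(2)}$. Nor can one assume that a simple receiver is best, since joint measurements \cite{Joint} and feedback \cite{Adaptive} both help in other tasks.

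In this Letter we prove an information inequality for all Gaussian receivers. It fixes the least error at zero delay, for every order of coherence. The estimator that attains it is known \cite{Richter}; its optimality is, to our knowledge, new. At nonzero delay we give two new receivers. One treats overlapping temporal modes. The other uses feedback to outperform every Gaussian receiver that has none.

\textit{Theory:} Let $\hat b_j=\hat a(t+\tau_j)$, $j=1,\dots,k$, be normalized filtered modes, with $k\ge2$ and overlaps $K_{ij}=[\hat b_i,\hat b_j^\dagger]$. They span $d\le k$ orthonormal modes $\hat a_1,\dots,\hat a_d$, which form one sample. Given $N$ independent samples in an unknown state $\rho$, we wish to estimate
\begin{equation}
g^{(k)}=\frac{\langle\hat G\rangle}{n^k},\qquad
\hat G=\hat b_1^\dagger\cdots\hat b_k^\dagger\hat b_k\cdots\hat b_1 .
\end{equation}
We call $\rho$ \emph{weak} if $\langle\hat b_j^\dagger\hat b_j\rangle=n$ for all $j$, and the $l$th factorial moment of the total photon number is at most $C_ln^l$ for all $l$. The constants $C_l$ are fixed, and large enough to admit the states used below. The state need not be Gaussian. The \emph{noise figure} $v$ of a scheme with estimate $\tilde g$ is defined by
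\begin{equation}
\sup_{\rho\ \rm weak}\mathbb E\big(\tilde g-g^{(k)}\big)^2=\frac{v+o(1)}{Nn^{2k}}
\label{v}
\end{equation}
as $n\to0$ with $Nn^{2k}\to\infty$. Lower bounds refer to the lower limit. Biased estimates are allowed. We take $n$ as known, which can only strengthen a lower bound. If it is unknown, homodyning a fraction $n$ of the samples fixes it to relative error $O(n^{-3/2}N^{-1/2})$, which is negligible on the scale of Eq.~(\ref{v}).

We write $\hat X_\theta=e^{-i\theta}\hat a+e^{i\theta}\hat a^\dagger$ and define Hermite polynomials by $e^{xy-y^2/2}=\sum_rH_r(x)y^r/r!$. Then $H_r(\hat X_\theta)={:}\hat X_\theta^r{:}$, and $\mathbb E\,H_rH_{r'}=r!\,\delta_{rr'}$ for a standard normal variable.

A \emph{Gaussian receiver} is a finite circuit of Gaussian unitaries and homodyne detections, acting on all $N$ samples and any number of vacuum ancillas. Each element may depend on random numbers and on earlier outcomes. If none depends on earlier outcomes, the receiver is \emph{fixed}. Squeezed ancillas, amplifiers, loss and heterodyne detection are all included.

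Such a receiver has a simple normal form. Given the earlier outcomes, each detector measures an affine combination of the input quadratures. It commutes with the combinations already measured and is linearly independent of them. Subtracting known outcomes and rescaling makes its real coefficient vector a unit vector orthogonal to theirs. Orthogonality and commutation are the vanishing of the real and imaginary parts of a mode overlap. Hence the receiver is equivalent to homodyning a sequence of orthonormal input modes, each chosen from the earlier outcomes. Extra data cannot hurt, so we may continue until no mode is left.

For a Hermitian operator $\Delta$, let $p_\Delta$ be the outcome density, extended linearly from states. Let $p_0$ be the density for vacuum, and put
\begin{equation}
I(\Delta)=\int p_\Delta^2/p_0 .
\end{equation}
Its square root is a seminorm. The detectors read commuting linear coordinates, so the record is a function of one phase-space point drawn from the Wigner function $W$ \cite{Wigner}. Thus $p_\Delta/p_0$ is a conditional expectation of $W_\Delta/W_0$, and
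\begin{equation}
I(\Delta)\le\int W_\Delta^2/W_0 .
\label{wigner}
\end{equation}
This bound ignores the fact that only half of phase space can be read. By itself it would give $v\ge1/4$ for $g^{(2)}(0)$. We use it only for remainders.

To obtain a sharp bound, consider the operators
\begin{equation}
\Delta=\sum_{|\mu|,|\nu|\le k}\frac{m_{\mu\nu}}{\mu!\,\nu!}\,
\partial_{\bar\alpha}^\mu\partial_\alpha^\nu|\alpha\rangle\langle\alpha|\Big|_{\alpha=0}.
\label{Delta}
\end{equation}
Here $|\alpha\rangle$ is a coherent state of any number of modes, $\mu$ and $\nu$ are multi-indices, and $m_{\nu\mu}=\bar m_{\mu\nu}$. The coefficients are the moments $m_{\mu\nu}={\rm Tr}[\Delta\,\hat a^{\dagger\mu}\hat a^\nu]$. We claim that every Gaussian receiver obeys
\begin{equation}
I(\Delta)\le\|\Delta\|^2\equiv\sum_{\mu,\nu}\frac{|m_{\mu\nu}|^2}{\mu!\,\nu!\,h_{|\mu|,|\nu|}},
\label{master}
\end{equation}
where
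\begin{equation}
h_{p,q}=\binom{2k-p-q}{k-p}\Big/\binom{2k}{k},\qquad 0\le p,q\le k .
\end{equation}
The weight $h_{p,q}$ is the probability that a random ordering of $k$ symbols $\hat a^\dagger$ and $k$ symbols $\hat a$ begins with a given word containing $p$ of the former and $q$ of the latter. Summing over the extensions of that word by $r$ symbols gives
\begin{equation}
\sum_{j+l=r}\binom rj h_{p+j,q+l}\le h_{p,q}.
\label{pascal}
\end{equation}
Here and below, terms with $p+j>k$ or $q+l>k$ are omitted.

We prove Eq.~(\ref{master}) by induction on the number of modes, with the random numbers held fixed. With no modes both sides equal $|m_{00}|^2$. In general, the sum of $|m_{\mu\nu}|^2/\mu!\nu!$ over $|\mu|=p$, $|\nu|=q$ is $1/p!q!$ times the squared Euclidean norm of the tensor
${\rm Tr}[\Delta\,\hat a_{i_1}^\dagger\cdots\hat a_{i_p}^\dagger\hat a_{j_1}\cdots\hat a_{j_q}]$.
So $\|\Delta\|$ does not depend on the mode basis, and we may assume that $\hat a_1+\hat a_1^\dagger$ is measured first.

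Let $\phi$ be the standard normal density. The outcome $x$ leaves the operator $\phi(x)\Delta_x$ on the other modes. For a coherent state the density of $x$ is $\phi(x)\sum_rH_r(x)(\alpha_1+\bar\alpha_1)^r/r!$. Therefore $\Delta_x$ again has the form (\ref{Delta}), with
\begin{equation}
m_{\mu\nu}(x)=\sum_{j,l}\frac{m_{(j,\mu)(l,\nu)}}{j!\,l!}H_{j+l}(x),
\end{equation}
where $\mu$ and $\nu$ now refer to the other modes. Put $p=|\mu|$ and $q=|\nu|$. Hermite orthogonality, the Cauchy--Schwarz inequality and Eq.~(\ref{pascal}) give
\begin{align}
\int\!\phi\,|m_{\mu\nu}(x)|^2dx
&=\sum_rr!\,\bigg|\sum_{j+l=r}\frac{m_{(j,\mu)(l,\nu)}}{j!\,l!}\bigg|^2\nonumber\\
&\le h_{p,q}\sum_{j,l}\frac{|m_{(j,\mu)(l,\nu)}|^2}{j!\,l!\,h_{p+j,q+l}} .
\end{align}
Dividing by $\mu!\nu!h_{p,q}$ and summing shows that $\int\phi\,\|\Delta_x\|^2dx\le\|\Delta\|^2$. Finally, $I(\Delta)=\int\phi\,I_x(\Delta_x)\,dx$, where $I_x$ belongs to whichever receiver is chosen after $x$ is seen. By induction $I_x(\Delta_x)\le\|\Delta_x\|^2$ for every such choice. This proves Eq.~(\ref{master}).

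We now choose a perturbation that changes $\langle\hat G\rangle$ but no lower moment. Write $\hat b_1\cdots\hat b_k=\sum_\nu c_\nu\hat a^\nu$. By Wick's theorem $\sum_\nu\nu!|c_\nu|^2$ is the permanent ${\rm per}\,K$. Let $\Delta_0$ have the moments
\begin{equation}
m_{\mu\nu}=\frac{\mu!\,\nu!\,c_\mu\bar c_\nu}{({\rm per}\,K)^2},\qquad|\mu|=|\nu|=k,
\end{equation}
and no others. Then ${\rm Tr}\,\Delta_0=0$ and ${\rm Tr}\,\Delta_0\hat G=1$. Let $\Delta^{(i)}$ denote $\Delta$ on sample $i$ with vacuum elsewhere. The nonzero moments of different $\Delta_0^{(i)}$ carry different indices, so Eq.~(\ref{master}) gives
\begin{equation}
I\Big(\sum_i\Delta_0^{(i)}\Big)\le NI_*,\qquad
I_*=\binom{2k}k\Big/({\rm per}\,K)^2 .
\label{Istar}
\end{equation}

For fixed receivers and orthogonal modes ($K=\openone$), Eq.~(\ref{Istar}) holds with the smaller constant $I_*=2^k$. To see this, take $\hat a_j=\hat b_j$ and collect all outcomes in a vector $x$. For coherent input, $x$ is normal with unit covariance and mean $\sum_r(\alpha_rV_r+\bar\alpha_r\bar V_r)$, where the $V_r$ are the columns of a fixed unitary matrix $V$. Let $M_i$ be the set of modes of sample $i$. The ratio $p_\Delta/p_0$ for $\Delta_0^{(i)}$ is then the Wick product
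\begin{equation}
S_i={:}\prod_{r\in M_i}(V_r\cdot x)(\bar V_r\cdot x){:}\,.
\end{equation}
The contractions are $V_r\cdot\bar V_s=\delta_{rs}$ and $V_r\cdot V_s=Z_{rs}$, where $Z=V^TV$ is symmetric and unitary. Wick's theorem gives
\begin{align}
\mathbb E\,S_i^2&=\sum_{A,B\subseteq M_i,\ |A|=|B|}|{\rm per}\,Z_{AB}|^2,\nonumber\\
\mathbb E\,S_iS_j&=|{\rm per}\,Z_{M_iM_j}|^2\qquad(i\ne j).
\end{align}
Now $|{\rm per}\,Z_{AB}|^2$ is the probability that single photons entering the ports $A$ of the interferometer $Z$ leave by the ports $B$. For each $A$ its sum over $B$ is at most one. Each sample supplies $2^k$ sets $A$, so $\mathbb E(\sum_iS_i)^2\le2^kN$.

It remains to pass from the vacuum to weak states. This needs care, because the total photon number $Nn$ diverges. Let $\sigma$ be any weak mixture of pure Gaussian states whose displacement and squeezing vanish uniformly as $n\to0$. An example is the displaced squeezed state of Ref.~\cite{Grosse} with squeezing parameter $(1-\sqrt g)n$, for which $g^{(2)}(0)\to g$. Let $\lambda$ be the uniform probability measure on the ball $|\alpha|^2\le d+1$ in $\mathbb C^d$, so that $\int|\alpha_j|^2d\lambda=1$. Monomials are linearly independent on the ball. Hence there is a real polynomial $P$ whose moments $\int P\bar\alpha^\mu\alpha^\nu d\lambda$ equal those of $\Delta_0$ for all $|\mu|+|\nu|\le2k$. Fix $w\in(0,1]$ and put
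\begin{equation}
\rho_s=(1-w)\sigma+w\!\int(1+sP)\,|\sqrt n\alpha\rangle\langle\sqrt n\alpha|\,d\lambda .
\label{family}
\end{equation}
On the interval $|s|\le1/(2\max|P|)$ these are weak states with the same $n$, and $dg^{(k)}/ds=w$.

Write $\partial_s\rho_s=wn^kD$. Taylor expansion of the coherent-state Wigner function to order $2k$ gives, at the phase-space point $z$,
\begin{equation}
|W_D-W_{\Delta_0}|\le C\sqrt n\,(1+|z|)^{2k+1}e^{C|z|}W_0 ,
\end{equation}
where $W_0\propto e^{-|z|^2/2}$ and $C$ is a constant. Each $\rho_s$ is a mixture of states $U|0\rangle$. Here $U$ is a Gaussian unitary whose affine action on phase space tends uniformly to the identity. The operator $R_U=U^\dagger DU-\Delta_0$ is traceless, and
\begin{equation}
\epsilon_n^2\equiv\sup_U\int W_{R_U}^2/W_0\to0 .
\end{equation}
This follows by dominated convergence, since the integrand tends to zero and is at most a constant times $e^{-|z|^2/4}$ for small $n$.

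Draw $U_1,\dots,U_N$ independently from the mixture, and let $\mathcal U$ be their tensor product. Then $\rho_s^{\otimes N}$ is the average of $\mathcal U|0\rangle\langle0|\mathcal U^\dagger$. Its derivative is the average of $wn^k\,\mathcal U\sum_i(\Delta_0+R_{U_i})^{(i)}\mathcal U^\dagger$. The functional $\int q^2/p$ is jointly convex, so the Fisher information $F(s)$ of the record is at most its average over these pairs. For each draw, $\mathcal U$ can be absorbed into the receiver, and a fixed receiver stays fixed. We apply Eq.~(\ref{Istar}) to the main term and Eq.~(\ref{wigner}) to the remainder, whose cross terms vanish because $R_U$ is traceless. The triangle inequality gives, for all $N$,
\begin{equation}
F(s)\le w^2Nn^{2k}\big(\sqrt{I_*}+\epsilon_n\big)^2 .
\end{equation}

Let $\pi(s)$ be a smooth prior density that vanishes at the ends of the interval. The van Trees inequality \cite{Gill} states that the mean square error of any estimate of $s$, averaged over $\pi$, is at least $[\int\pi'^2/\pi+\int\pi F]^{-1}$. We fix $\pi$ with the first integral finite and let $Nn^{2k}\to\infty$. This gives $v\ge1/I_*$, that is,
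\begin{align}
v&\ge({\rm per}\,K)^2\Big/\binom{2k}k&&\text{(all receivers)},\label{lower}\\
v&\ge2^{-k}&&\text{(fixed, }K=\openone).\label{lowerfixed}
\end{align}

At zero delay there is also a version with no limiting process. Let $\tilde G$ be unbiased for $\langle\hat a^{\dagger k}\hat a^k\rangle$ on all states with finite moments. Let the true state be any displaced squeezed state $U|0\rangle$, with squeezing $r$. The operator $U\Delta_0U^\dagger$ is proportional to a difference of two states. Admix each of them to the true state, differentiate the unbiasedness condition at zero admixture, and subtract. With $U^{\otimes N}$ absorbed into the receiver, this gives
\begin{equation}
\int\tilde G\,p_{\sum_i\Delta_0^{(i)}}=\sum_j\binom kj^2\cosh^{2j}\!r\,\sinh^{2k-2j}\!r\ge1,
\end{equation}
the sum being the coefficient of $\hat a^{\dagger k}\hat a^k$ in $U^\dagger\hat GU$. Since $\Delta_0$ is traceless, Cauchy--Schwarz and Eq.~(\ref{Istar}) yield
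\begin{equation}
N\,{\rm Var}\,\tilde G\ge(k!)^2\Big/\binom{2k}k
\label{unbiased}
\end{equation}
for every $N$ and every brightness.

\textit{Experiment:} We propose and analyze three arrangements; no data are reported. For a weak state, every nonconstant normally ordered moment is $O(\sqrt n)$. The noise figure of an unbiased polynomial estimate of $\langle\hat G\rangle$ is therefore its variance per sample in vacuum. For $k=2$ we choose phases so that $\kappa=K_{12}\ge0$. The filter of Ref.~\cite{Grosse} has $\kappa=|{\rm sinc}\,\Omega\tau|$.

Consider first the interferometer of Ref.~\cite{Grosse}. It obtains $\langle\hat G\rangle$ by averaging $H_2(x)H_2(y)$ over four quadrature settings, where $x$ and $y$ are the two detector outputs. This has $v=4$. Averaging also over which detector is delayed improves it to
\begin{equation}
v_{\rm HBT}=2(1+\kappa^4),
\end{equation}
because the two products have covariance $4\kappa^4$. We take this better value as the benchmark.

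The first arrangement omits the beam splitter and is known \cite{Richter}. At zero delay, one detector steps through the phases $\theta=\pi j/(k+1)$, $j=0,\dots,k$. The average of ${:}\hat X_\theta^{2k}{:}$ over these phases is $\binom{2k}k\hat G$. So $H_{2k}(x)/\binom{2k}k$ is unbiased, and $v=(k!)^2/\binom{2k}k$. For orthogonal modes, each mode is homodyned at an independent random phase. Then $\prod_j[H_2(x_j)/2]$ is unbiased, and $v=2^{-k}$.

The second arrangement treats $k=2$ and $0\le\kappa<1$. Define the orthonormal pairs $\hat u_\pm=(\hat b_1\pm\hat b_2)/\sqrt{2(1\pm\kappa)}$ and $\hat c_{1,2}=(\hat u_+\pm\hat u_-)/\sqrt2$. With $\ell_\pm=(1\pm\kappa)/2$ we have $\hat b_1\hat b_2=\ell_+\hat u_+^2-\ell_-\hat u_-^2$, and hence
\begin{align}
\hat G={}&(1-\kappa^2)\,\hat c_1^\dagger\hat c_1\hat c_2^\dagger\hat c_2\nonumber\\
&+\kappa\big(\ell_+\hat u_+^{\dagger2}\hat u_+^2-\ell_-\hat u_-^{\dagger2}\hat u_-^2\big).
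\label{split}
\end{align}
Homodyne $\hat c_1$ at $\theta\in\{0,\pi/3,2\pi/3\}$. Homodyne $\hat c_2$ at $\theta$ in setting $A$, and at $\theta+\pi/2$ in setting $B$. This requires mode-selective detection. From the outcomes $x_1,x_2$ form $x_\pm=(x_1\pm x_2)/\sqrt2$ and
\begin{align}
f_B&=\tfrac18(1-\kappa^2)H_2(x_1)H_2(x_2),\nonumber\\
f_A&=f_B+\tfrac16\kappa\big[\ell_+H_4(x_+)-\ell_-H_4(x_-)\big].
\end{align}
Since ${:}\hat X_\theta^2{:}+{:}\hat X_{\theta+\pi/2}^2{:}=4\hat a^\dagger\hat a$, the mean of $f_A$ in setting $A$ plus the mean of $f_B$ in setting $B$ is the expectation of Eq.~(\ref{split}). In vacuum $\mathbb E[H_2(x_1)H_2(x_2)H_4(x_\pm)]=6$. The two variances are then $(3+\kappa^2)(1+7\kappa^2)/48$ and $(1-\kappa^2)^2/16$. Sharing the samples in proportion to the standard deviations gives
\begin{equation}
v_\kappa=\bigg[\frac{1-\kappa^2}4+\sqrt{\frac{(3+\kappa^2)(1+7\kappa^2)}{48}}\,\bigg]^2 .
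\label{vkappa}
\end{equation}

The third arrangement uses feedback on two orthogonal modes. Give them independent random phases and split each on a 50:50 beam splitter. On the first halves make a Bell measurement. That is, record the value $\xi$ of $\hat b_1'+\hat b_2'^\dagger$, whose real and imaginary parts commute. If $J\equiv|\xi|^2\le1$, repeat this measurement on the second halves, with outcome $\zeta$. If $J>1$, homodyne the second halves separately at the phases $\arg\xi$ and $-\arg\xi$, with outcomes $x$ and $y$. Aligning a homodyne phase with an earlier complex outcome is an idea familiar from target detection \cite{Radia}.

We compute the score $S=p_{\Delta_0}/p_0$. For coherent input $(\alpha,\beta)$, the outcomes $\xi$ and $\zeta$ are complex normal with mean $(\alpha+\bar\beta)/\sqrt2$ and unit variance. The likelihood ratio to vacuum is a product of one Gaussian factor per stage, and $S$ is its derivative $\partial_\alpha\partial_{\bar\alpha}\partial_\beta\partial_{\bar\beta}$ at zero. Opposite phase rotations of $\alpha$ and $\beta$ leave this derivative unchanged, so we may take $\xi=\sqrt J$. The two branches give
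\begin{equation}
4S=\begin{cases}{:}(\xi+\zeta)^2(\bar\xi+\bar\zeta)^2{:}\,,\\[2pt]
{:}(\xi+x)(\bar\xi+x)(\xi+y)(\bar\xi+y){:}\,.\end{cases}
\end{equation}
The Wick products factorize over the different outcomes, with ${:}x^r{:}=H_r(x)$ and
\begin{gather}
{:}\xi^2{:}=J,\quad{:}\xi\bar\xi{:}=J-1,\quad{:}\xi^2\bar\xi{:}=\sqrt J(J-2),\nonumber\\
{:}\xi^2\bar\xi^2{:}=J^2-4J+2 .
\end{gather}
In vacuum, $J$ has density $e^{-J}$ and the second outcomes are independent standard normal variables given $\xi$. The products ${:}\zeta^j\bar\zeta^l{:}$ are orthogonal with squared norms $j!\,l!$. Expanding in the second outcomes gives
\begin{equation}
16\,\mathbb E[S^2|J]=Q(J)+\begin{cases}4J^2+16(J-1)^2,\\4(J-1)^2+(4J-2)^2,\end{cases}
\end{equation}
where $Q=(J^2-4J+2)^2+8J(J-2)^2+16J+4$. Using the first branch for all $J$ would give $16\,\mathbb E S^2=64$. The second branch exceeds the first by $8(J-1)$, and so
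\begin{equation}
\mathbb E S^2=4+\frac12\int_1^\infty(J-1)e^{-J}dJ=4+\frac1{2e}.
\label{gain}
\end{equation}

To turn this gain into an estimate, the other moments must be eliminated. For $\mu=(j,l)$ with $1\le j+l\le2$, put $G_\mu=\langle\hat b_1^{\dagger j}\hat b_1^j\hat b_2^{\dagger l}\hat b_2^l\rangle$. Let $S_\mu$ be the score of the operator (\ref{Delta}) whose only nonzero moment is $G_\mu=1$. Let $\Gamma_{\mu\nu}=\mathbb E\,S_\mu S_\nu$ in vacuum, and write $*$ for the index $(1,1)$. For separate homodyne detection, $S_\mu=H_{2j}(x)H_{2l}(y)/(j!\,l!)^2$. Its matrix $\Gamma^0$ is diagonal and positive, with $\Gamma^0_{**}=4$. For the feedback receiver, $\Gamma^1_{**}$ is given by Eq.~(\ref{gain}).

Use the feedback receiver with probability $\delta$, and separate homodyne detection at random phases otherwise. Then $\Gamma=(1-\delta)\Gamma^0+\delta\Gamma^1$. The statistic $f=\sum_\mu(\Gamma^{-1})_{*\mu}S_\mu$ has vacuum variance
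\begin{equation}
v_{\rm fb}=(\Gamma^{-1})_{**}=\frac14-\frac\delta{32e}+O(\delta^2)<\frac14
\label{vfb}
\end{equation}
for small fixed $\delta>0$.

Because of the random phases, only the photon number distribution affects $f$. A Fock state with at most two photons is the vacuum plus the above operators weighted by its $G_\mu$, so on it $f$ has mean exactly $G_*$. Also, $|f|$ is bounded by a polynomial in the outcomes, so its moments on Fock states grow polynomially with photon number. For weak states the bias is therefore $O(n^3)$ and the variance is $v_{\rm fb}+O(n)$. The noise figure is $v_{\rm fb}$ whenever $n^{-4}\ll N\ll n^{-6}$. If $g^{(2)}(0)$ is known for both modes, one can use the feedback receiver alone and subtract the known terms from $S$. This gives $v=(4+1/2e)^{-1}\approx0.239$.

For even $k$, multiply the statistics $f$ of $k/2$ pairs of modes. On a Fock state with at most $k$ photons, either every pair holds two photons or some pair holds fewer than two. In both cases the product has the correct mean. The bias is thus $O(n^{k+1})$, and $v=v_{\rm fb}^{k/2}$ for $n^{-2k}\ll N\ll n^{-2k-2}$.

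\textit{Results:} At zero delay ${\rm per}\,K=k!$, so the first arrangement meets the bound (\ref{lower}). The least worst-case error over all Gaussian receivers and all estimates is
\begin{equation}
\inf\,\sup_\rho\mathbb E\big[\tilde g-g^{(k)}(0)\big]^2=\frac{(k!)^2}{\binom{2k}k}\,\frac{1+o(1)}{Nn^{2k}} .
\label{main}
\end{equation}
For $k=2$ the constant is $2/3$. The number of samples used by the homodyne HBT interferometer can thus be cut by a factor of six, and no Gaussian receiver can cut it further. Table~\ref{tab} collects the results for $g^{(2)}(\tau)$.

\begin{table}[t]
\caption{Noise figures for $g^{(2)}(\tau)$ at mode overlap $\kappa$. The mean square error is $v/(Nn^4)$. The last row assumes $Nn^6\to0$ for the attained value.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & HBT & Attained & Lower bound\\
\hline
$\kappa=1$ & $4$ & $2/3$ & $2/3$\\
$0<\kappa<1$ & $2(1+\kappa^4)$ & Eq.~(\ref{vkappa}) & $(1+\kappa^2)^2/6$\\
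$\kappa=0$, fixed & $2$ & $1/4$ & $1/4$\\
$\kappa=0$, feedback & & $<1/4$ & $1/6$
\end{tabular}
\end{ruledtabular}
\end{table}

The limit applies to the anti-bunched states of Ref.~\cite{Grosse} and not only to a remote worst case. In Eq.~(\ref{family}), $\sigma$ may be a known displaced squeezed state and $w$ may be arbitrarily small. So the limit holds as soon as a small unknown admixture of classical light cannot be excluded. It does not apply when one assumes that the state is Gaussian and infers $g^{(2)}$ from its means and variances \cite{Olivares}.

The best state of Ref.~\cite{Grosse} had $n\approx0.068$. To leading order and without loss, a standard error of $0.18$ then takes about $6\times10^6$ samples with the interferometer and $1\times10^6$ at the limit. A transmission $\eta$ before the receiver replaces $n$ by $\eta n$. It leaves $g^{(2)}$ unchanged but raises the least sample number by $\eta^{-4}$.

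At intermediate delay, the arithmetic--geometric mean inequality applied to Eq.~(\ref{vkappa}) gives $\sqrt{v_\kappa}\le0.539+0.328\kappa^2$. Cauchy--Schwarz then gives $v_\kappa<0.4(1+\kappa^4)=v_{\rm HBT}/5$. Furthermore, for all real $y$,
\begin{equation}
(3+y)(1+7y)<48\,(0.26+0.76y)^2 ,
\end{equation}
since the difference is a quadratic with negative discriminant. Hence $\sqrt{v_\kappa}\le0.51(1+\kappa^2)$. At every delay, the second arrangement is thus more than five times better than the interferometer, and within a factor of $1.6$ of any possible Gaussian receiver.

For separated times, Eq.~(\ref{lowerfixed}) shows that separate homodyne detection is the best fixed receiver, even among joint measurements. This remains true when $g^{(2)}(0)$ is known, because $g^{(2)}(0)$ is then constant along the family (\ref{family}). The feedback receiver beats this limit, although feedback cannot help at zero delay. The gain that we prove is small for $k=2$, being about $4\%$ when $g^{(2)}(0)$ is known. The ratio $(4v_{\rm fb})^{k/2}$ to the fixed limit nevertheless falls exponentially with the order. We have not determined the exact optimum with feedback at nonzero delay; for $k=2$ and $\kappa=0$ it lies in $[1/6,1/4)$.

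In summary, we have found the exact precision with which any Gaussian receiver can measure photon anti-bunching from independent samples of weak light, together with the corresponding limit at every order. At nonzero delay, mode-selective homodyne detection comes within a small factor of the limit. For separated times, one round of feedback surpasses every fixed Gaussian receiver.

\end{document}
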